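\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\type}{type}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prof}{\mathcal{P}}

\title{Reconstructing Almost Every Permutation from\\ Patterns of Length $\Theta(\log n/\log\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the least $k$ for which almost every permutation of size $n$ can be reconstructed from the counts of its patterns of length $k$. Reconstruction is possible, in polynomial time, with $k=O(\log n/\log\log n)$, and is impossible with $k\leq(1-\varepsilon)\log n/\log\log n$. This settles the order of magnitude in the almost-all form of the permutation reconstruction problem, for which the published bounds require $k>\sqrt n$.

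The proof resamples points of a random permutation to expose $n^{1-o(1)}$ linearly independent rooted pattern counts, and then enlarges their span to all of $\RR^n$. The same resampling shows that, for $k\sim\alpha\log n/\log\log n$, the pattern counts of a random permutation have joint entropy $n^{\min\{\alpha,1\}+o(1)}$.
\end{abstract}

\section{Introduction}

Given permutations $\pi\in S_n$ and $\tau\in S_k$, an \textit{occurrence} of the pattern $\tau$ in $\pi$ is a set of $k$ positions on which the values of $\pi$ have the same relative order as those of $\tau$. Writing $\#\tau(\pi)$ for the number of occurrences, the \textit{$k$-profile} of $\pi$ is the vector
$$\prof_k(\pi)=(\#\tau(\pi))_{\tau\in S_k}.$$
We say that $\pi$ is \textit{determined} by its $k$-profile if no other element of $S_n$ has the same $k$-profile. The permutation reconstruction problem asks how large $k$ must be for this to hold.

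The problem was introduced by Smith~\cite{Smi06} as an analogue of graph reconstruction. Raykova~\cite{Ray06} proved that the $(n-r)$-profile determines every permutation when $n\geq r^2/4+2r+4$. Beniamini, Lavee and Linial~\cite{BLL25} considered much shorter patterns. They showed that the $k$-profile determines $\sum_v p(v,\pi(v))$ for every polynomial $p$ of degree less than $k$, and deduced that for $k=\Omega(\sqrt n\log n)$ it determines $\widetilde\Omega(k^2/n)$ entries of the permutation matrix. Their first result also implies that $k=O(\sqrt{n\log n})$ determines all of $\pi$: one applies the bound of Borwein, Erd\'elyi and K\'os~\cite{BEK99} on the multiplicity of the root $1$ to the polynomial $\sum_v(\pi(v)-\pi'(v))z^v$.

For graphs, a classical form of the question asks how large the subgraphs must be to reconstruct \textit{almost every} graph~\cite{Mul76,SW19,Far20}. For permutations, we know of no published bound below $\sqrt n$ even in this form. Our main result gives the correct order. Throughout, $\Pi_n$ is a uniformly random element of $S_n$, logarithms are natural, ``with high probability'' means with probability tending to one as $n\to\infty$, and
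$$L=\frac{\log n}{\log\log n}.$$

\begin{theorem}[Reconstruction from Short Patterns]\label{thm:main}
With high probability, $\Pi_n$ is determined by its $k$-profile for every $k$ with
$$500L\leq k\leq n.$$
Moreover, for $k=\lceil500L\rceil$ there is a deterministic algorithm with running time $n^{O(1)}$ which, with high probability, recovers $\Pi_n$ from $\prof_k(\Pi_n)$.

Conversely, for every fixed $\varepsilon>0$, if $k\leq(1-\varepsilon)L$ then with high probability $\Pi_n$ is not determined by its $k$-profile.
\end{theorem}

The restriction to almost all permutations is necessary, since some permutations are not determined even for $k=\exp(c\sqrt{\log n})$; see Section~\ref{sec:sharpness}. The worst-case problem remains open, and we have not optimized the constant $500$.

The converse in Theorem~\ref{thm:main} holds simply because there are too few profiles. The distribution of $\prof_k(\Pi_n)$ has been studied in detail for fixed $k$~\cite{JNZ15,EvenZohar20}. Our second result shows that, in the present range, its entropy has the largest exponent that counting permits.

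\begin{theorem}[Entropy of the Profile]\label{thm:entropy}
Suppose that $k/L\to\alpha\in(0,\infty)$. Then the Shannon entropy of $\prof_k(\Pi_n)$ is
$$n^{\min\{\alpha,1\}+o(1)}.$$
\end{theorem}

This suggests that $500$ can be replaced by $1+o(1)$ in Theorem~\ref{thm:main}, which we do not prove.

\section{Proof Overview and Discussion}\label{sec:overview}

We reduce Theorem~\ref{thm:main} to linear algebra. Counting the occurrences of a pattern in which a given point plays a given role defines a function on the $n$ points of $\pi$. Let $V_j\subseteq\RR^n$ be the span of these functions over patterns with at most $j+1$ points. In Section~\ref{sec:prelim} we show that if $V_j=\RR^n$, then $\pi$ is determined by its $(2j+2)$-profile. We then prove that $V_j=\RR^n$ for some $j=O(L)$, in three stages.

The first stage reaches dimension $ne^{-O(L)}$. In Section~\ref{sec:switches} we represent $\Pi_n$ by random points in a square, and single out points which resampling moves into or out of prescribed small boxes. These points are divided into groups, one for each entry of a pattern. Resampling any collection of groups preserves the distribution of the permutation. In Section~\ref{sec:probability} we take an alternating sum over all such collections, in which all but a few planted occurrences cancel. What remains is a diagonal matrix of large rank, so at least one resampled permutation has a large space $V_j$. The Cauchy--Schwarz inequality converts this into a statement that holds with high probability.

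The other two stages are in Section~\ref{sec:growth}. A partial-sum operator is the resolvent of a shift, so taking partial sums enlarges a subspace by exactly as much as shifting it does. The two shifts of a random permutation expand subspaces by a constant factor, and in $O(L)$ steps this brings the dimension to $n-o(n)$. Reducing the codimension to zero at that rate would take order $\log n$ further steps. Instead, we use products of rooted counts to isolate most points individually, and then use the isolated points to cut out the others.

Several of these ideas have precedents. Products of rooted counts are the basic operation of flag algebras~\cite{Raz07}. The reconstruction step is a form of Prony's method, and parallels the reduction from errors to erasures for Reed--Muller codes by Abbe, Shpilka and Wigderson~\cite{ASW15}. We take from Schein~\cite{Sch26} the device of pairing each sample point with an independent copy, selecting useful pairs, and treating their orientations as fair coins. Our use of Cauchy--Schwarz is the decoupling argument of Costello, Tao and Vu~\cite{CTV06}. The passage from a spectral gap to expansion of subspaces is due to Lubotzky and Zelmanov~\cite{LZ08}. The gap we need goes back to Friedman, Joux, Roichman, Stern and Tillich~\cite{FJRST98}, and we use its sharp form due to Bordenave and Collins~\cite{BC19}. This is the only non-elementary result used in the proofs of the two theorems.

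\section{Preliminaries}\label{sec:prelim}

\subsection{Rooted statistics}

We regard $\pi\in S_n$ as the set of points $[n]$, where the point $v$ has \textit{position} $v$ and \textit{value} $\pi(v)$. We identify $\RR^n$ with the functions on these points, and write $\one_E$ and $\one_v$ for the indicators of a set and of a point.

\begin{definition}
The \textit{type} of a tuple of points, not necessarily distinct, records for every two entries the comparison ($<$, $=$ or $>$) of their positions and of their values. A \textit{rooted statistic of degree $j$} is specified by a real function $h$ on the types of $(j+1)$-tuples. It assigns to each $\pi\in S_n$ the function
$$f^\pi(v)=\sum_{u_1,\dots,u_j\in[n]}h\bigl(\type_\pi(v,u_1,\dots,u_j)\bigr).$$
We denote by $V_j=V_j(\pi)\subseteq\RR^n$ the space of all functions $f^\pi$ with $f$ of degree $j$.
\end{definition}

For example, for $\tau\in S_{j+1}$, the number of occurrences of $\tau$ containing $v$ is a rooted statistic of degree $j$. Define the partial-sum operators
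$$(A_1f)(v)=\sum_{u\leq v}f(u),\qquad (A_2f)(v)=\sum_{u:\,\pi(u)\leq\pi(v)}f(u).$$

\begin{lemma}[Operations on rooted statistics]\label{lem:operations}
Constants have degree $0$, and a statistic of degree $j$ is also one of degree $j+1$. If $f$ and $g$ have degrees $i$ and $j$, then $fg$ has degree $i+j$, and $A_1g$ and $A_2g$ have degree $j+1$. In particular, the position $A_1\one_{[n]}$ and the value $A_2\one_{[n]}$ have degree $1$.

If $f$ has degree $j$ and $j+1\leq k\leq n$, then $\sum_vf^\pi(v)$ is a linear function of $\prof_k(\pi)$ whose coefficients do not depend on $\pi$.
\end{lemma}

\begin{proof}
To raise the degree, add a variable and require it to equal $v$. To form $fg$, concatenate the two lists of variables. To form $A_1g$ or $A_2g$, turn the root of $g$ into a summation variable and compare it with the new root. In each case the summand depends only on the type of the whole tuple.

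For the last assertion, group the tuples $(v,u_1,\dots,u_j)$ by their underlying set. The contribution of a set depends only on its pattern, so the sum is a linear combination of the counts $\#\tau(\pi)$ with $\tau\in S_i$ and $i\leq j+1$. These are recovered from the $k$-profile by double counting:
$$\binom{n-i}{k-i}\#\tau(\pi)=\sum_{\sigma\in S_k}\#\tau(\sigma)\,\#\sigma(\pi).$$
\end{proof}

\subsection{Reconstruction from a spanning family}

\begin{lemma}[Spanning implies reconstruction]\label{lem:decoding}
Suppose that $V_j(\pi)=\RR^n$ and $2j+2\leq k\leq n$. Then $\pi$ is determined by its $k$-profile, and can be computed from it in time $(nk^k)^{O(1)}$.
\end{lemma}

\begin{proof}
Take the statistics of degree $j$ for which $h$ is the indicator of a single type. They span $V_j(\pi)$, so some $n$ of them, say $f_1,\dots,f_n$, give a basis of $\RR^n$. For $\rho\in S_n$, let $F_\rho$ be the matrix with columns $f_1^\rho,\dots,f_n^\rho$, and let $Z_\rho$ be the diagonal matrix with entries $nv+\rho(v)$. Each entry of $F_\rho^TF_\rho$ or $F_\rho^TZ_\rho F_\rho$ is the sum over $v$ of a rooted statistic of degree $2j+1$. By Lemma~\ref{lem:operations}, the polynomial
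$$\det\bigl(F_\rho^TZ_\rho F_\rho-tF_\rho^TF_\rho\bigr)=\det(F_\rho)^2\prod_{v=1}^n\bigl(nv+\rho(v)-t\bigr)$$
therefore depends only on $\prof_k(\rho)$. It is nonzero for $\rho=\pi$. Hence any $\rho$ with the same profile as $\pi$ has the same set of roots $\{nv+\rho(v):v\in[n]\}$. Since $(v,w)\mapsto nv+w$ is injective on $[n]^2$, we get $\rho=\pi$.

There are at most $(j+1)^{2j+2}$ types, and the coefficients in Lemma~\ref{lem:operations} are found by enumerating $k^{O(k)}$ patterns and tuples. We can thus compute the Gram matrix of all the single-type statistics from the profile. Gaussian elimination finds a nonsingular principal $n\times n$ submatrix, which selects $f_1,\dots,f_n$. We then evaluate the determinant at each integer $t\in[n^2+n]$. All matrix entries are integers with $O(k\log n)$ bits, which gives the stated running time.
\end{proof}

\section{Introducing the Switches}\label{sec:switches}

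Any finite set of points in the plane with distinct first coordinates and distinct second coordinates forms a pattern, and $n$ independent uniform points of $[0,1]^2$ form a uniform element of $S_n$. In this section and the next, $m=m(n)$ is an integer with $m/L\to\beta\in(0,\frac12]$, and $n$ is large enough that $2\leq m\leq\log n-1$. Put
$$q=\min\left\{(m-1)!,\left\lfloor\frac{\sqrt n}{\log^2n}\right\rfloor\right\}.$$
By Stirling's formula,
\begin{equation}\label{eq:sizes}
q=n^{\beta+o(1)},\qquad 2^m=n^{o(1)}.
\end{equation}

\subsection{Boxes and Their Patterns}

Fix distinct $\tau_1,\dots,\tau_q\in S_m$ with $\tau_a(1)=m$ for every $a$. We lay out these patterns along a diagonal near the bottom of the square, and their reflections along a diagonal near its left side. A point in the central region then selects one pattern from each diagonal.

Explicitly, divide $(0,\frac14)$ into $q(m+1)$ open intervals of equal length. Name them $I(a,i)$, for $a\in[q]$ and $0\leq i\leq m$, from left to right in lexicographic order, and let $I'(a,i)=I(a,i)+\frac14$. Set $c(1)=0$ and $c(t)=t$ for $2\leq t\leq m$, so that $c$ omits the value $1$. For $t\in[m]$ and $a,b\in[q]$, define the boxes
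\begin{align*}
B(t,a)&=I'(a,c(t))\times I(a,\tau_a(t)),\\
B(m+t,b)&=I(b,\tau_b(t))\times I'(b,c(t)),\\
B(0,(a,b))&=I'(a,1)\times I'(b,1).
\end{align*}
These are disjoint subsets of $(0,\frac12)^2$. The first argument of a box is its \textit{role}, and the second is its \textit{index}. Each role also has a \textit{parking square}, which is $(\frac34,1)^2$ for role $0$ and $(\frac12,\frac34)^2$ for roles $1,\dots,2m$.

The \textit{boxes of $(a,b)$} are $B(0,(a,b))$ together with $B(t,a)$ and $B(m+t,b)$ for $t\in[m]$. Their projections to either axis are disjoint. Choosing one point in each therefore gives a well-defined pattern $\sigma_{ab}\in S_{2m+1}$.

\begin{lemma}[The pattern identifies its boxes]\label{lem:boxes}
For each $t\in\{0,\dots,2m\}$, let $p_t$ be a point lying either in a box of role $t$ or in the parking square of role $t$. If $\{p_0,\dots,p_{2m}\}$ forms the pattern $\sigma_{ab}$, then these points lie in the boxes of $(a,b)$.
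\end{lemma}

\begin{proof}
Call a pattern \textit{indecomposable} if it cannot be split into two nonempty parts, one lying entirely above and to the right of the other. This holds whenever the leftmost point is higher than the rightmost. Thus each $\tau_a$ is indecomposable. So is $\sigma_{ab}$: its leftmost point has height above $\frac14$, while its rightmost point lies in $B(m,a)$ and has height below $\frac14$.

It follows that all the $p_t$ lie in a single one of the squares $(0,\frac12)^2$, $(\frac12,\frac34)^2$ and $(\frac34,1)^2$. The second cannot contain $p_0$ and the third cannot contain $p_1$, so every $p_t$ lies in a box.

The $m$ lowest points are now $p_1,\dots,p_m$, and they must form $\tau_a$. Among boxes with roles in $[m]$, those of a larger index lie above and to the right of those of a smaller index. By indecomposability, $p_1,\dots,p_m$ have a common index $a'$. They then form $\tau_{a'}$, so $a'=a$. Reflecting in the diagonal, the same argument shows that the $m$ leftmost points $p_{m+1},\dots,p_{2m}$ all have index $b$.

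Finally, the remaining point of $\sigma_{ab}$ lies horizontally between the two leftmost of the $m$ lowest points. Hence the first coordinate of $p_0$ is between a point of $I'(a,0)$ and a point of $I'(a,2)$, which forces it to be in $I'(a,1)$. Likewise its second coordinate is in $I'(b,1)$.
\end{proof}

\subsection{Choosing Useful Pairs}

Let $Y_1,Y_1',\dots,Y_n,Y_n'$ be independent uniform points of $[0,1]^2$. For each $i$, an independent fair coin decides which of $Y_i$ and $Y_i'$ belongs to the sample. The sample then consists of $n$ independent uniform points, and we take $\Pi_n$ to be its pattern.

Following~\cite{Sch26}, we modify the sample only through selected pairs. Call the $i$-th pair \textit{useful} for a box if $Y_i$ lies in that box and $Y_i'$ lies in the parking square of its role. This has probability
$$\frac{1}{256q^2(m+1)^2}\geq\frac{\log^2n}{256n}.$$
There are $q^2+2mq\leq n$ boxes. Thus every box has a useful pair, except with probability at most $n\exp(-\log^2n/256)=o(1)$.

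On this event, the \textit{switch} of a box is its first useful pair, and we call $Y_i$ the \textit{active} point of that switch. Distinct boxes have distinct switches. We now condition on all $2n$ points, assuming that every box has a switch and that no two points share a coordinate, and on the coins of all pairs which are not switches. We write $\PP^*$ for the conditional probability. All estimates below are uniform in the conditioning.

The switches were chosen without looking at the coins, so under $\PP^*$ their coins are independent and fair. For each role $t$, let $z_t$ be the vector of these coins, where $z_t(e)=1$ if the active point of the switch of $B(t,e)$ is in the sample and $z_t(e)=0$ otherwise. For $z=(z_0,\dots,z_{2m})$, let $\Pi(z)\in S_n$ be the resulting permutation.

\section{Probability Bounds}\label{sec:probability}

\subsection{Alternating Sums of Resampled Counts}

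Let $z'$ be an independent copy of $z$. For $\omega\subseteq\{0,\dots,2m\}$, obtain $z^\omega$ from $z$ by replacing $z_t$ with $z_t'$ for every $t\in\omega$. For a function $\Phi$ with values in a real vector space, put
$$\Delta\Phi=\sum_{\omega}(-1)^{|\omega|}\Phi(z^\omega).$$

\begin{lemma}[Decoupling]\label{lem:decoupling}
For every set $\mathcal E$ of values of $z$,
$$\PP^*(z\in\mathcal E)^{2^{2m+1}}\leq\PP^*(z^\omega\in\mathcal E\text{ for every }\omega).$$
\end{lemma}

\begin{proof}
Let $\mathcal E_t$ be the event that $z^\omega\in\mathcal E$ for every $\omega\subseteq\{0,\dots,t-1\}$. It does not involve $z_t'$, and $\mathcal E_{t+1}$ is the intersection of $\mathcal E_t$ with its copy in which $z_t'$ replaces $z_t$. Given all the variables other than $z_t$ and $z_t'$, these two events are independent and equally likely. By Cauchy--Schwarz, $\PP^*(\mathcal E_{t+1})\geq\PP^*(\mathcal E_t)^2$. Apply this for $t=0,\dots,2m$.
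\end{proof}

Let $M(z)$ be the matrix, with rows and columns indexed by $[q]^2$, whose entry in row $(a',b')$ and column $(a,b)$ counts the occurrences of $\sigma_{ab}$ in the sample that contain the active point of the switch of $B(0,(a',b'))$. A row is zero if that point is absent. The other rows are evaluations of rooted statistics of degree $2m$ at points of the sample, so
\begin{equation}\label{eq:rank}
\rank M(z)\leq\dim V_{2m}(\Pi(z)).
\end{equation}
Write $\xi_t=z_t-z_t'$, and define
$$D_{ab}=\xi_0(a,b)\prod_{t=1}^m\xi_t(a)\prod_{t=1}^m\xi_{m+t}(b).$$

\begin{lemma}[Only planted occurrences survive]\label{lem:alternating}
For all $a,b\in[q]$, the function $z\mapsto\#\sigma_{ab}(\Pi(z))$ has alternating sum $D_{ab}$. The matrix $\Delta M$ is diagonal, with diagonal entries $D_{ab}$.
\end{lemma}

\begin{proof}
Consider a set $S$ of $2m+1$ points, chosen from the fixed sample points and the two points of each switch. The indicator that $S$ is contained in the sample is $\prod_{t=0}^{2m}g_t(z_t)$, where $g_t$ indicates that all points of $S$ from switches of role $t$ are present. Its alternating sum is
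$$\prod_{t=0}^{2m}\bigl(g_t(z_t)-g_t(z_t')\bigr).$$
If $S$ has no point from a switch of role $t$, then $g_t\equiv1$ and this product vanishes. There are $2m+1$ roles, so a contributing set consists of exactly one point from a switch of each role. By Lemma~\ref{lem:boxes}, the only such set forming $\sigma_{ab}$ consists of the active points in the boxes of $(a,b)$. Its contribution is $D_{ab}$, and its point of role $0$ has index $(a,b)$. Summing over $S$ proves both assertions.
\end{proof}

\subsection{From Resampling to Dimension}

Put $R=q^2/4^{m+1}$. By \eqref{eq:sizes}, $R=n^{2\beta+o(1)}$.

\begin{lemma}[Many surviving entries]\label{lem:surviving}
Let $D=(D_{ab})_{a,b\in[q]}$, and let $\mathcal D$ be any fixed set of at most $2^{R/2}$ vectors. Each of the events
$$\{D\text{ has fewer than }R/4\text{ nonzero entries}\},\qquad\{D\in\mathcal D\}$$
has $\PP^*$-probability at most $\exp(-n^{\beta-o(1)})$.
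\end{lemma}

\begin{proof}
The entries of $\xi_0,\dots,\xi_{2m}$ are independent, and take the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Let $G_1$ be the set of $a$ with $\prod_{t=1}^m\xi_t(a)\neq0$, and let $G_2$ be the set of $b$ with $\prod_{t=1}^m\xi_{m+t}(b)\neq0$. Both sizes are binomial with mean $q/2^m$. By the Chernoff bound, both are at least $q/2^{m+1}$, and hence $|G_1\times G_2|\geq R$, except with probability at most $2\exp(-q/2^{m+3})$.

Condition on $\xi_1,\dots,\xi_{2m}$ with $|G_1\times G_2|\geq R$. On $G_1\times G_2$ we have $D_{ab}=\pm\xi_0(a,b)$ with fixed signs. By the Chernoff bound again, fewer than $R/4$ of these entries are nonzero with probability at most $e^{-R/16}$. Also, $D$ takes any given value with probability at most $2^{-R}$, so it lies in $\mathcal D$ with probability at most $2^{-R/2}$. The lemma follows from \eqref{eq:sizes}.
\end{proof}

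\begin{lemma}[Initial dimension]\label{lem:initial}
There is $j_0=(1+o(1))L$ such that, with high probability,
$$\dim V_{j_0}(\Pi_n)\geq n\cdot4^{-(1+o(1))L}.$$
\end{lemma}

\begin{proof}
Let $m$ be least with $(m-1)!\geq\sqrt n$, and put $j_0=2m$. Then $m/L\to\frac12$ and $q=\lfloor\sqrt n/\log^2n\rfloor$. Let $\mathcal E$ be the set of $z$ for which
$$\dim V_{2m}(\Pi(z))<\frac{R}{4\cdot2^{2m+1}}=\frac{q^2}{2^{4m+5}}=n\cdot4^{-(1+o(1))L}.$$
If every $z^\omega$ lies in $\mathcal E$, then \eqref{eq:rank} and subadditivity of rank give $\rank\Delta M<R/4$. By Lemmas~\ref{lem:alternating} and~\ref{lem:surviving}, this has probability at most $\exp(-n^{1/2-o(1)})$. Since $2^{2m+1}=n^{o(1)}$, Lemma~\ref{lem:decoupling} gives $\PP^*(z\in\mathcal E)=o(1)$. The switches exist with high probability, so averaging over the conditioning completes the proof.
\end{proof}

\section{Analyzing the Growth of the Spaces $V_j$}\label{sec:growth}

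We first bring the codimension down to $o(n)$, and then treat the remaining points individually. In this section,
$$K=\lceil\sqrt{\log n}\,\rceil,\qquad\delta=e^{-5K},\qquad\ell=\lfloor e^{-2K}\sqrt n\rfloor.$$
Note that $K=o(L)$ and $\delta=n^{-o(1)}$.

\subsection{Expansion by Partial Sums}

We give real $n\times n$ matrices the inner product $\tr(W^TW')$ and the corresponding norm. We write $I$ for the identity matrix and $J$ for the all-ones matrix. The following is the case of~\cite[Theorem~4]{BC19} with two permutations and unit coefficients. The limit is the spectral radius of the $4$-regular tree.

\begin{theorem*}[Bordenave--Collins]
Let $U_1,U_2$ be independent uniformly random $n\times n$ permutation matrices. The largest eigenvalue of the self-adjoint map
$$W\longmapsto\sum_{i=1}^2\bigl(U_iWU_i^T+U_i^TWU_i\bigr),$$
restricted to the matrices orthogonal to $I$ and $J$, converges in probability to $2\sqrt3$.
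\end{theorem*}

Since $4-2\sqrt3>\frac12$, expanding the squares shows that, with high probability,
\begin{equation}\label{eq:gap}
\sum_{i=1}^2\|W-U_iWU_i^T\|^2\geq\frac12\|W\|^2\qquad\text{for all }W\perp I,J.
\end{equation}

\begin{lemma}[One step of expansion]\label{lem:expansion}
Write $r_j=\dim V_j(\Pi_n)$. With high probability, every $j$ with $\sqrt n\leq r_j\leq n-\sqrt n$ satisfies
$$r_{j+1}\geq r_j+\frac{r_j(n-r_j)}{10n}.$$
\end{lemma}

\begin{proof}
We use a different construction of $\Pi_n$. Let $\rho_1,\rho_2$ be independent uniform permutations of a set of labels $[n]$. Write $\rho_i$ in cycle notation, starting each cycle at its largest label and listing the cycles in increasing order of these labels, and erase the parentheses. This is a bijection from permutations to linear orders~\cite[Proposition~1.3.1]{Sta12}, so we obtain two independent uniform linear orders on the labels. Taking the first as the order of positions and the second as the order of values defines a uniform permutation. In this proof we index the coordinates of $\RR^n$ by the labels.

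Let $(N_if)(v)$ be the value of $f$ at the predecessor of $v$ in the $i$-th order, or zero if $v$ is first. Then $A_i=(I-N_i)^{-1}$, so every subspace $V$ satisfies
\begin{equation}\label{eq:resolvent}
V+A_iV=A_i\bigl((I-N_i)V+V\bigr)=A_i(V+N_iV).
\end{equation}
Put $(U_if)(v)=f(\rho_i^{-1}(v))$. The matrices $U_i$ and $N_i$ differ only in the rows of labels which start a cycle. The expected number of cycles is at most $1+\log n$. Hence, with high probability, $\rank(U_i-N_i)\leq\log^2n$ for both $i$, and \eqref{eq:gap} holds. We work on this event.

Let $V=V_j$ and $r=r_j\geq1$. Let $P$ be the orthogonal projection onto $V$, so that $P_i=U_iPU_i^T$ is the orthogonal projection onto $U_iV$. Since $\tr(PP_i)\geq\dim(V\cap U_iV)$,
$$\|P-P_i\|^2=2r-2\tr(PP_i)\leq2\bigl(\dim(V+U_iV)-r\bigr).$$
Let $W$ be the component of $P$ orthogonal to $I$ and $J$. Conjugation by $U_i$ fixes $I$ and $J$, so $P-P_i=W-U_iWU_i^T$. The matrices $J/n$ and $I-J/n$ are orthogonal, with squared norms $1$ and $n-1$. Writing $\theta=\tr(PJ)/n\in[0,1]$, we get
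$$\|W\|^2=r-\theta^2-\frac{(r-\theta)^2}{n-1}\geq\frac{r(n-r)}n-3.$$
By \eqref{eq:gap}, some $i$ satisfies $\dim(V+U_iV)-r\geq\|W\|^2/8$. For this $i$, Lemma~\ref{lem:operations} and \eqref{eq:resolvent} give
$$r_{j+1}\geq\dim(V+A_iV)=\dim(V+N_iV)\geq r+\frac{r(n-r)}{8n}-1-\log^2n.$$
In the stated range $r(n-r)/n\geq\sqrt n/2$, so the last two terms are absorbed for large $n$.
\end{proof}

\begin{lemma}[Small codimension]\label{lem:codimension}
With high probability, $V_{\lfloor30L\rfloor}(\Pi_n)$ has codimension at most $\delta n$.
\end{lemma}

\begin{proof}
Suppose that $\Pi_n$ satisfies the conclusions of Lemmas~\ref{lem:initial} and~\ref{lem:expansion}. Then $r_{j_0}\geq\sqrt n$. As long as $r_j\leq n/2$, each step multiplies $r_j$ by at least $1.05$. Since $\log4/\log1.05<28.5$, the dimension exceeds $n/2$ by level $(29.5+o(1))L$. From then on, as long as $n-r_j>\delta n$, each step multiplies $n-r_j$ by at most $0.95$. This lasts for $O(K)=o(L)$ steps.
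\end{proof}

\subsection{Isolating the Remaining Points}

Call a point $v$ \textit{isolated at level $j$} if $\one_v\in V_j$, and let $T_j$ be the set of points which are not. The sets $T_j$ decrease with $j$, and $T_j=\emptyset$ exactly when $V_j=\RR^n$.

\begin{lemma}[Most points are isolated]\label{lem:most}
If $V_j$ has codimension $\kappa$, then $|T_{2j}|\leq2\kappa$.
\end{lemma}

\begin{proof}
For each $v\in T_{2j}$, some vector of $V_{2j}^\perp$ is nonzero at $v$. A generic linear combination $\varphi\in V_{2j}^\perp$ is therefore nonzero on all of $T_{2j}$. For $f,g\in V_j$ we have $\langle\varphi f,g\rangle=\langle\varphi,fg\rangle=0$. Thus $\varphi V_j\subseteq V_j^\perp$, and $\dim(\varphi V_j)\leq\kappa$. On the other hand, multiplication by $\varphi$ has rank at least $|T_{2j}|$, so $\dim(\varphi V_j)\geq|T_{2j}|-\kappa$.
\end{proof}

An \textit{$x$-interval} is a set of points with consecutive positions, and a \textit{$y$-interval} is a set of points with consecutive values. An \textit{$x$-run} of a set $T$ is a maximal $x$-interval contained in $T$, and $y$-runs are defined in the same way. We have no control over the location of $T_j$, so we need properties of $\Pi_n$ which hold for all choices of intervals at once.

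\begin{lemma}[Intervals in the two orders]\label{lem:intervals}
With high probability, $\Pi_n$ has the following properties.
\begin{enumerate}
\item[(a)] An $x$-interval and a $y$-interval, each of size at most $\ell$, share at most $K$ points.
\item[(b)] For every $s\geq1$, a union of at most $s$ $x$-intervals which has size at most $3\delta n$ does not contain $s$ disjoint $y$-intervals of size $K$. The same holds with $x$ and $y$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
A uniform permutation maps $p$ given elements into a given set of size $w$ with probability at most $(w/n)^p$. For (a), it suffices to consider intervals of size exactly $\ell$. The failure probability is at most
$$n^2\binom\ell K\left(\frac\ell n\right)^K\leq n^2e^{-4K^2}\leq n^{-2}.$$
For (b), there are at most $n^{2s}$ choices for the set of positions, and at most $n^s$ choices for the $s$ intervals of values. Each choice gives a containment with probability at most $(3\delta)^{Ks}\leq(3^Kn^{-5})^s$. Including the exchanged statement, the failure probability is at most $2\sum_{s\geq1}(3^Kn^{-2})^s=o(1)$.
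\end{proof}

\begin{lemma}[All points are isolated]\label{lem:all}
Let $n$ be sufficiently large, and let $\pi\in S_n$ have properties \textup{(a)} and \textup{(b)}. If $|T_j|\leq2\delta n$, then $T_{4j+7K+3}=\emptyset$.
\end{lemma}

\begin{proof}
We begin with two observations, valid at every level $i$. First, the indicator of any run of $T_i$ belongs to $V_{i+1}$. Indeed, if $u\notin T_i$, then $V_{i+1}$ contains $A_1\one_u$ and $A_1\one_u-\one_u$, which are the indicators of $\{v\geq u\}$ and $\{v>u\}$. The indicator of an $x$-run is a difference of two such functions, with a constant in place of either one if the run reaches an end of $[n]$. For $y$-runs we use $A_2$.

Second, if $\one_E\in V_i$ and $|E|\leq K$, then every point of $E$ is isolated at level $i+K-1$. To see this, multiply $\one_E$ by a polynomial in the position, of degree at most $K-1$, which equals $1$ at the given point and vanishes on the rest of $E$.

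Call a run \textit{long} if it has more than $\ell$ points. The two observations give the following rules.
\begin{enumerate}
\item[(R1)] Every $v\in T_{i+K}$ lies in an $x$-interval of size $K$ contained in $T_i$, and in a $y$-interval of size $K$ contained in $T_i$.
\item[(R2)] Every $v\in T_{2i+K+1}$ lies in a long $x$-run or a long $y$-run of $T_i$.
\end{enumerate}
For (R1), if either run of $T_i$ through $v$ had at most $K$ points, then $v$ would be isolated at level $i+K$. For (R2), the product of the indicators of the two runs through $v$ belongs to $V_{2i+2}$. If neither run were long, their intersection would have at most $K$ points by (a), and $v$ would be isolated at level $2i+K+1$.

Now put $s=\lceil2\delta n/\ell\rceil$, so that $T_j$ has at most $s$ long runs in each order. Let $X_0$ be the union of its long $x$-runs and $Y$ the union of its long $y$-runs. Obtain $X$ from $X_0$ by extending each run by $K$ positions on both sides, within $[n]$. Both $X$ and $Y$ have size at most $2\delta n+2Ks\leq3\delta n$.

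Let $E$ be the union of all $y$-intervals of size $K$ contained in $X$ and all $x$-intervals of size $K$ contained in $Y$. By (b), a maximal disjoint family of intervals of either kind has fewer than $s$ members, and every interval of that kind meets one of them. Hence $|E|\leq6Ks$.

Set $j_1=2j+K+1$. By (R2), $T_{j_1}\subseteq X_0\cup Y$. Consider $v\in T_{j_1+K}\setminus E$. By (R1), $v$ lies in an $x$-interval of size $K$ contained in $X_0\cup Y$. This interval is not contained in $Y$, since $v\notin E$. It therefore meets $X_0$, and so $v\in X$. We have shown that
$$T_{j_1+K}\subseteq E\cup X.$$
Next consider $v\in T_{j_1+2K}$. By (R1), $v$ lies in a $y$-interval of size $K$ contained in $E\cup X$. This interval meets $E$: otherwise it would be contained in $X$, and hence in $E$ by definition. Thus the value of $v$ differs by less than $K$ from that of a point of $E$. It follows that
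$$|T_{j_1+2K}|\leq2K|E|\leq12K^2s=(24+o(1))K^2e^{-3K}\sqrt n<\ell.$$
In particular, $T_{j_1+2K}$ has no long run. By (R2), every point is isolated at level $2(j_1+2K)+K+1=4j+7K+3$.
\end{proof}

\section{Proving the Upper Bound in Theorem~\ref{thm:main}}

With high probability, $\Pi_n$ satisfies the conclusions of both Lemma~\ref{lem:codimension} and Lemma~\ref{lem:intervals}. Put $j=2\lfloor30L\rfloor$. Lemma~\ref{lem:most} gives $|T_j|\leq2\delta n$, and then Lemma~\ref{lem:all} gives $T_{4j+7K+3}=\emptyset$. Since $4j\leq240L$ and $K=o(L)$, we conclude that
$$V_{\lfloor245L\rfloor}(\Pi_n)=\RR^n.$$
For large $n$ we have $2\lfloor245L\rfloor+2\leq500L$. By Lemma~\ref{lem:decoding}, $\Pi_n$ is determined by its $k$-profile whenever $500L\leq k\leq n$. For $k=\lceil500L\rceil$ we have $k^k=n^{O(1)}$, so the algorithm of that lemma runs in polynomial time.

\section{Proof of Theorem~\ref{thm:entropy}}

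Each of the $k!$ entries of a $k$-profile is an integer between $0$ and $n^k$. For $n\geq2$, it follows that
\begin{equation}\label{eq:count}
|\{\prof_k(\pi):\pi\in S_n\}|\leq(n^k+1)^{k!}\leq n^{(k+1)!}.
\end{equation}
The entropy is therefore at most $\min\{(k+1)!\log n,\log n!\}=n^{\min\{\alpha,1\}+o(1)}$.

For the lower bound, apply Sections~\ref{sec:switches} and~\ref{sec:probability} with $m=\lfloor(\min\{k,L\}-1)/2\rfloor$, so that $\beta=\min\{\alpha,1\}/2$. The $(2m+1)$-profile is a function of the $k$-profile, so it suffices to bound its entropy from below. Put $H=R/2^{2m+2}=n^{2\beta+o(1)}$. Let $\mathcal S$ be the set of values which $\prof_{2m+1}(\Pi_n)$ takes with unconditional probability at least $2^{-H}$. Then $|\mathcal S|\leq2^H$.

By Lemma~\ref{lem:alternating}, the vector $D$ is a fixed function of the $2^{2m+1}$ profiles $\prof_{2m+1}(\Pi(z^\omega))$. If all of them lie in $\mathcal S$, then $D$ belongs to a fixed set of at most $|\mathcal S|^{2^{2m+1}}\leq2^{R/2}$ vectors. Lemmas~\ref{lem:decoupling} and~\ref{lem:surviving} thus give
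$$\PP^*\bigl(\prof_{2m+1}(\Pi(z))\in\mathcal S\bigr)\leq\exp\bigl(-2^{-2m-1}n^{\beta-o(1)}\bigr)=o(1).$$
Averaging over the conditioning, with high probability $\prof_{2m+1}(\Pi_n)$ takes a value of probability less than $2^{-H}$. Its entropy is hence at least $(1-o(1))H\log2=n^{\min\{\alpha,1\}+o(1)}$, as required.

\section{Proving the Sharpness of Theorem~\ref{thm:main}}\label{sec:sharpness}

Suppose that $k\leq(1-\varepsilon)L$. Then $(k+1)!\leq n^{1-\varepsilon+o(1)}$. Distinct permutations which are determined by their $k$-profiles have distinct profiles, so \eqref{eq:count} gives
$$\PP(\Pi_n\text{ is determined by its }k\text{-profile})\leq\frac{\exp(n^{1-\varepsilon+o(1)})}{n!}=o(1).$$
This completes the proof of Theorem~\ref{thm:main}.

Finally, we check that the upper bound does not extend to all permutations. Dud\'ik and Schulman~\cite{DS03} proved that, for some $c>0$ and all large $N$, there are two distinct binary words of length $N$ in which every word of length at most $\exp(c\sqrt{\log N})$ occurs equally often as a subsequence. Given $w\in\{0,1\}^N$, let $\pi_w\in S_{2N}$ exchange $2i-1$ and $2i$ when $w_i=1$, and fix both when $w_i=0$. Group the occurrences of $\tau\in S_k$ in $\pi_w$ by the set of blocks $\{2i-1,2i\}$ which they meet. Such a set has at most $k$ blocks, and its contribution depends only on $\tau$ and the corresponding subsequence of $w$. Hence $\prof_k(\pi_w)$ is a function of the counts of subsequences of length at most $k$ in $w$. The two words therefore give distinct permutations with the same $k$-profile for every $k\leq\exp(c\sqrt{\log N})$.

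\end{document}
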